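# Recursive bootstrap for conditional tail risk

Claude

*Autonomous unpublished manuscript*

**Abstract:** We prove that the recursive-design residual bootstrap is consistent for two-step estimators of the conditional value at risk and expected shortfall in GARCH and GJR-GARCH models of any order. The result requires strict stationarity and four moments of the innovations, but no moment condition on returns. We then show that studentization alone does not improve the rate of conditional coverage, because the latest observations enter both the estimator and its target. Holding the last few residuals fixed in every bootstrap sample does. If the innovations have all moments and a locally Lipschitz density, the resulting one-sided bound for the expected shortfall has conditional coverage error $O(n^{-3/4+\varepsilon})$, against $n^{-1/2+o(1)}$ for the Wald bound and for the ordinary studentized bootstrap.

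## 1 Introduction

Capital requirements for market risk rest on forecasts of the value at risk (VaR) and expected shortfall (ES). The usual forecast multiplies a GARCH volatility by the quantile, or tail mean, of the standardized residuals. Both factors are estimates. To gauge their uncertainty, Christoffersen and Gonçalves (2005) resample the residuals, feed them through the fitted recursion, and repeat both estimation steps on the artificial returns. Pascual, Romo and Ruiz (2006) employ the same recursive design to predict returns and volatilities.

Two questions about this procedure have remained open. The first is whether it is valid. Beutner, Heinemann and Smeekes (2024) point out that earlier bootstrap proposals for the conditional VaR had been studied only by simulation. They establish consistency for a different scheme, the fixed design, which keeps the volatility path at its sample value. The recursive design is harder, since the bootstrap volatility is itself random, is driven by a discrete law that changes with the sample, and may have very heavy tails. The second question is whether resampling yields more accurate coverage than the Gaussian approximation. Standard refinement arguments do not apply, because the target depends on the most recent observations.

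This paper answers the first question for both measures and the second for the ES. We establish consistency of the recursive bootstrap for strictly stationary GARCH and GJR-GARCH models, including integrated ones. We next derive an Edgeworth expansion for the studentized ES forecast given the latest innovations. It contains a shift of order $n^{-1/2}$, up to subpolynomial factors, that both the Wald bound and the ordinary studentized bootstrap miss. We recover this shift by *anchoring* the bootstrap, that is, by ending every artificial sample with the same residuals as the data.

Our results build on several strands of the literature. Gao and Song (2008) and Francq and Zakoïan (2015) obtain the Gaussian limits of the two-step estimators, whereas Heinemann and Telg (2018) extend the fixed-design theory to the ES. Hidalgo and Zaffaroni (2007) study the recursive design in ARCH($\infty$) models. Corradi and Iglesias (2008) and Jeong (2017) derive refinements for the block and residual bootstraps, respectively, but their targets are the volatility parameters. Vianna (2026) validates a recursive bootstrap for nonlinear impulse responses under high-level conditions on the bootstrap estimator and residual quantiles. We know of no earlier higher-order coverage result for two-step forecasts of a conditional risk measure.

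The dependence between an estimator and the forecast origin goes back to Phillips (1979). In linear autoregressions, one can fix the last observations by simulating backwards in time (Thombs and Schucany, 1990; see also Kabaila, 1993). Anchoring serves the same purpose without a backward representation. Beutner, Heinemann and Smeekes (2021) justify conditional intervals through sample splitting. We follow Fernandes, Henriques and Mendes (2026) in conditioning on a growing window of innovations, and use their blocking argument for the first-order conditional limit.

Section 2 describes the model and estimators, Section 3 states the results, and Section 4 concludes. Appendix A contains the assumptions and proofs.

## 2 Conditional tail risk

Let returns follow
$$
y_t=\sigma_t\eta_t,\qquad \sigma_t^2=\omega+\sum_{i=1}^q\alpha_i'z(y_{t-i})+\sum_{j=1}^p\beta_j\sigma_{t-j}^2,\tag{1}
$$
where $p,q\ge1$ and the $\eta_t$ are iid with distribution $F$ and $E\eta_t^2=1$. We obtain the GARCH model with $z(y)=y^2$ and the GJR-GARCH model with $z(y)=y^2(\mathbf 1\{y\ge0\},\mathbf 1\{y<0\})'$. The vector $\theta$ collects the coefficients, and $\theta_0$ is its true value.

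For a level $\tau\in(0,1)$, define $\xi_0=F^{-1}(\tau)<0$ and $\mu_0=\xi_0-\tau^{-1}E(\xi_0-\eta_t)^+$. The target is the conditional VaR $c_{n+1}=-\sigma_{n+1}\xi_0$ or the conditional ES $c_{n+1}=-\sigma_{n+1}\mu_0$. We assess coverage given
$$\mathcal H_n=\sigma(\eta_{n-m+1},\dots,\eta_n),$$
where $m=m_n$ satisfies $m/\log n\to\infty$ and $m=n^{o(1)}$. One such choice is $m=\lceil(\log n)^2\rceil$. These innovations determine the target up to an error smaller than any power of $1/n$.

### 2.1 Two-step estimation

We observe $y_t$ for $-n_0<t\le n$, where the first $n_0\in[0,n]$ observations serve only to initialize the filter. Inverting the lag polynomial in (1) gives an intercept $\pi_0=\omega/(1-\sum_j\beta_j)$ and weights $\pi_k$. The feasible filter and the Gaussian quasi-maximum likelihood (QML) estimator are
$$
\tilde\sigma_t^2(\theta)=\pi_0(\theta)+\sum_{k=1}^{t+n_0-1}\pi_k(\theta)'z(y_{t-k}),\qquad
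\hat\theta=\arg\min_{\theta\in\Theta}\sum_{t=1}^n\Big\{\frac{y_t^2}{\tilde\sigma_t^2(\theta)}+\log\tilde\sigma_t^2(\theta)\Big\}.
$$
Let $\hat F$ be the empirical distribution of the residuals $\hat\eta_t=y_t/\tilde\sigma_t(\hat\theta)$, $1\le t\le n$. Replacing $F$ by $\hat F$ yields $\hat\xi$ and $\hat\mu$. The forecast $\hat c_{n+1}$ is $-\tilde\sigma_{n+1}(\hat\theta)\hat\xi$ or $-\tilde\sigma_{n+1}(\hat\theta)\hat\mu$.

For the ES, we studentize on the logarithmic scale:
$$
T_n=\frac{\sqrt n\,\log(\hat c_{n+1}/c_{n+1})}{\hat v^{1/2}},\qquad
\hat v=\frac{\widehat{\operatorname{Var}}\{(\hat\xi-\hat\eta_t)^+\}}{\tau^2\hat\mu^2}+\frac{\widehat{\operatorname{Var}}(\hat\eta_t^2)}4\big(\hat D_{n+1}'\hat I^{-1}\hat D_{n+1}-1\big).
$$
Here $\widehat{\operatorname{Var}}$ is the sample variance, $\hat D_t=\partial_\theta\log\tilde\sigma_t(\hat\theta)$ and $\hat I=n^{-1}\sum_{t=1}^n\hat D_t\hat D_t'$. We set a statistic to zero whenever it is undefined.

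## 3 Bootstrap inference

The recursive bootstrap draws $\eta_t^*$ independently from $\hat F$ and generates $y_t^*=\tilde\sigma_t^*(\hat\theta)\eta_t^*$ for $-n_0<t\le n$, where $\tilde\sigma_t^*$ is the filter applied to the bootstrap returns. Repeating both estimation steps gives $(\hat\theta^*,\hat\xi^*,\hat\mu^*)$. The bootstrap forecast $\hat c_{n+1}^*$ evaluates these estimates on the *observed* returns, so that it equals $-\tilde\sigma_{n+1}(\hat\theta^*)\hat\xi^*$ or $-\tilde\sigma_{n+1}(\hat\theta^*)\hat\mu^*$. We write $\Pr^*$ for probability given the data.

**Theorem 1 (Consistency).** *Let Assumptions A1 to A3 hold. The bootstrap law of $\sqrt n(\hat\theta^*-\hat\theta,\hat\xi^*-\hat\xi,\hat\mu^*-\hat\mu)$ converges weakly, in probability, to the Gaussian limit of $\sqrt n(\hat\theta-\theta_0,\hat\xi-\xi_0,\hat\mu-\mu_0)$. Moreover, for both the VaR and the ES,*
$$
\sup_x\Big|{\Pr}^*\{\sqrt n(\hat c^*_{n+1}-\hat c_{n+1})\le x\}-\Pr\{\sqrt n(\hat c_{n+1}-c_{n+1})\le x\mid\mathcal H_n\}\Big|\xrightarrow{p}0,
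$$
*and the conditional coverage of the basic, percentile and symmetric bootstrap intervals converges in probability to the nominal level.*

Assumption A1 asks for a finite fourth moment of $\eta_t$ and a positive derivative of $F$ at the single point $\xi_0$. Assumptions A2 and A3 are the usual conditions for strict stationarity and identification at an interior parameter. We allow $n_0=0$, and we do not smooth $\hat F$.

We now turn to higher-order accuracy for the ES. The *anchored bootstrap* generates returns as above, except that
$$
\eta_t^*=\hat\eta_t\qquad\text{for } n-m<t\le n.
$$
Let $T_n^*$ be the statistic $T_n$ computed entirely from this artificial sample, with $-\tilde\sigma_{n+1}^*(\hat\theta)\hat\mu$ as target. Because the recursion forgets its past geometrically fast, the anchored paths end close to the observed volatility state.

**Theorem 2 (Second-order accuracy).** *Let Assumptions A1 to A4 hold and fix $\varepsilon>0$. With probability $1-O(n^{-1+\varepsilon})$,*
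$$
\sup_x\big|{\Pr}^*(T_n^*\le x)-\Pr(T_n\le x\mid\mathcal H_n)\big|\le n^{-3/4+\varepsilon}.
$$

Assumption A4 requires all moments of the innovations, a Lipschitz density near $\xi_0$, and $n_0\ge m$. It adds no restriction on persistence, and hence returns may still have infinite variance.

For $\gamma\in(0,1)$ and a critical value $t$, consider the upper confidence bound and its mean absolute conditional coverage error:
$$
U_n(t)=\hat c_{n+1}\exp\big(-t\sqrt{\hat v/n}\big),\qquad
\operatorname{Err}_n(t)=E\big|\Pr\{c_{n+1}\le U_n(t)\mid\mathcal H_n\}-(1-\gamma)\big|.
$$

**Corollary 1 (Coverage).** *Under the conditions of Theorem 2, the $\gamma$-quantile $t_\gamma^*$ of $T_n^*$ satisfies $\operatorname{Err}_n(t_\gamma^*)=O(n^{-3/4+\varepsilon})$. The same rate holds for the unconditional coverage error.*

The gain comes from anchoring. Let $t_\gamma^\dagger$ be the $\gamma$-quantile of the studentized root $\sqrt n\log(\hat c^*_{n+1}/\hat c_{n+1})/(\hat v^\dagger)^{1/2}$ in the ordinary recursive bootstrap. The variance $\hat v^\dagger$ is the bootstrap version of $\hat v$, with $\partial_\theta\log\tilde\sigma_{n+1}(\hat\theta^*)$ in place of $\hat D_{n+1}$.

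**Theorem 3 (No refinement without anchoring).** *Under the conditions of Theorem 2, both $\operatorname{Err}_n(\Phi^{-1}(\gamma))$ and $\operatorname{Err}_n(t^\dagger_\gamma)$ lie between $n^{-1/2-\varepsilon}$ and $n^{-1/2+\varepsilon}$ for all large $n$.*

## 4 Conclusion

The recursive residual bootstrap yields asymptotically valid intervals for the conditional VaR and ES without moment conditions on returns. For the ES, fixing the last residuals also delivers a second-order refinement of conditional coverage at no additional computational cost. Our results are asymptotic, and we offer no finite-sample evidence on the choice of $m$.

Two extensions remain open. One is to obtain Theorem 2 under finitely many innovation moments, so as to cover Student distributions. The other is a refinement for the VaR, which presumably calls for a smoothed quantile estimator.

## A Technical Appendix

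We treat the sampling and bootstrap experiments as members of one class of triangular arrays. We derive expansions for that class, and then verify that the bootstrap belongs to it.

### A.1 Conditions and notation

The state $Y_t=(z(y_t)',\dots,z(y_{t-q+1})',\sigma_t^2,\dots,\sigma^2_{t-p+1})'$ satisfies $Y_t=A(\eta_t)Y_{t-1}+A_0(\eta_t)$. The entries of the companion matrix $A$ are zero or products of coordinates of $\theta$ and $z(\eta_t)$, and they are affine in $z(\eta_t)$. For matrices, $|\cdot|$ is the sum of absolute entries. Let $\sigma_t(\theta)$ be the filter based on the infinite past, and let $D_t^0=\partial_\theta\log\sigma_t(\theta_0)$.

**Assumption A1 (Innovations).** $E\eta_t^4<\infty$, and $F$ is differentiable at $\xi_0<0$ with derivative $f_0>0$.

**Assumption A2 (Parameter space and stationarity).** $\Theta$ is a compact subset of $\{\omega>0,\ \alpha_i\ge0,\ \beta_j\ge0,\ \sum_j\beta_j<1\}$ with $\theta_0$ in its Euclidean interior. The top Lyapunov exponent of $\{A(\eta_t)\}$ at $\theta_0$ is negative, and $\{y_t\}$ is the stationary causal solution of (1).

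**Assumption A3 (Identification).** $\sigma_t(\theta)=\sigma_t(\theta_0)$ almost surely only if $\theta=\theta_0$, and $I_0=E(D_t^0D_t^{0\prime})$ is positive definite.

Assumption A3 follows from the standard no-common-root conditions, provided in the GJR case that $\eta_t$ takes both signs (Francq and Zakoïan, 2004; Hamadeh and Zakoïan, 2011).

**Assumption A4 (Higher order).** All moments of $\eta_t$ are finite, $n_0\ge m$, and $F$ has a positive Lipschitz density on an open set containing a compact interval $N$ centered at $\xi_0$.

A negative Lyapunov exponent gives $k$ such that $E\log|A(\eta_k)\cdots A(\eta_1)|<0$, and hence $s\in(0,1)$ such that $E|A(\eta_k)\cdots A(\eta_1)|^s<1$. The latter expectation is continuous in the parameter and in the innovation law under the Wasserstein distance $\mathcal W_2$. There is thus $\rho<1$ such that
$$
E|A(e_t)\cdots A(e_{u+1})|^s\le C\rho^{t-u}\tag{A.1}
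$$
for all parameters near $\theta_0$ and all iid $e_t$ with law near $F$.

An event holds *with high probability* (whp) if its complement has probability at most $n^{-1+o(1)}$. We write $U\prec a_n$, or $U=O_\prec(a_n)$, if $|U|\le\lambda_na_n$ whp for some deterministic $\lambda_n=n^{o(1)}$. An overbar denotes the average over $1\le t\le n$.

A *design* is a sequence, indexed by $n$, of parameters $\vartheta$ and laws $G$. Its innovations $(e_t)_{t\in\mathbb Z}$ are iid from $G$, except that $e_{n-m+1},\dots,e_n$ are fixed numbers in an *anchored* design. The *free* dates are $t\le n-m$ in an anchored design, and all dates otherwise. The sample obeys (1) with $(\vartheta,e_t)$ for $t>-n_0$. It starts from a state that is independent of later innovations and has a bounded $s$-th moment. We always require
$$\vartheta\to\theta_0,\qquad \mathcal W_4(G,F)\to0,\qquad |m_2-1|\le n^{-2}\ \text{ for } m_2=\textstyle\int u^2\,dG,$$
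and, for some constant $c>0$,
$$
|G(\xi_0+u)-G(\xi_0)-f_0u|\le r(|u|)\qquad\text{if }|u|\le cn^{-2/5}.\tag{A.2}
$$
We consider two kinds of designs.

* A *regular* design is unanchored, with $G(\xi_0)-\tau=O(n^{-1/2})$ and $r(u)=o(1)(u+n^{-1/2})$.
* A *fine* design presumes Assumption A4 and has $r(u)=n^{-1/2+o(1)}(u+n^{-1/2})^{1/2}$. In addition, $|\vartheta-\theta_0|+\mathcal W_1(G,F)+\sup_N|G-F|\prec n^{-1/2}$, and both the support of $G$ and the anchors are bounded by $n^{o(1)}$. The anchors, if any, satisfy
$$
|A(e_t)\cdots A(e_{u+1})|^s\le2n^2\rho^{t-u},\qquad n-m\le u<t\le n.\tag{A.3}
$$

Results hold along arbitrary designs, and therefore uniformly over any family of designs with common constants and rates.

Let $\xi$ and $\mu$ be the $\tau$-quantile and tail mean of $G$. By (A.2), $\xi-\xi_0$ is $O(n^{-1/2})$ in regular designs and $O_\prec(n^{-1/2})$ in fine ones. The jump of $G$ at $\xi$ is at most $2r(|\xi-\xi_0|)$. Accordingly, $G(\xi)-\tau$ is $o(n^{-1/2})$ and $O_\prec(n^{-3/4})$, respectively.

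Finally, let $h_t(\theta)=\pi_0(\theta)+\sum_{k=1}^{m-1}\pi_k(\theta)'z(y_{t-k}^{(t)})$, where $y^{(t)}$ is the path generated at $\vartheta$ when all innovations up to date $t-m$ are zero. This filter depends only on $e_{t-m+1},\dots,e_{t-1}$. Define
$$
R_t(\theta)=\{h_t(\theta)/h_t(\vartheta)\}^{1/2},\qquad g_t(\theta)=e_t^2/R_t^2(\theta)+\log R_t^2(\theta).
$$
Let $D_t$ and $\dot D_t$ be the gradient and Hessian of $\log R_t$ at $\vartheta$, with $J=ED_t$ and $I=ED_tD_t'$ at free dates. Since $h_t$ is linear in $(\omega,\alpha)$, the vector $\iota=2(\omega,\alpha',0')'$ evaluated at $\vartheta$ satisfies $\iota'D_t=1$. Hence $I\iota=J$ and
$$
J'I^{-1}D_t=1\qquad\text{for every }t.\tag{A.4}
$$

### A.2 Auxiliary results

The first lemma reduces the problem to finite memory. Its moment bounds adapt arguments of Berkes, Horváth and Kokoszka (2003) and Francq and Zakoïan (2004), whereas the coupling follows Bickel and Freedman (1981).

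**Lemma A1 (Finite memory).** *There is a ball $V$ around $\theta_0$ such that the following hold in regular and fine designs.*

*(i) There are variables $\mathcal E_t$ that bound, uniformly on $\Theta$, the absolute value and gradient of $y_t^2/\tilde\sigma_t^2+\log\{\tilde\sigma_t^2/h_t(\vartheta)\}-g_t$, as well as $(1+|e_t|)|\sigma_tR_t/\tilde\sigma_t-1|$ and $|\partial\log\tilde\sigma_t-\partial\log R_t|$. They satisfy $\sum_{t=1}^n\mathcal E_t=O_p(1)$ and, whp, $\mathcal E_t\le n^{-10}$ for all $1\le t\le n+1$ with $t>m-n_0$.*

*(ii) $\sup_V|\partial^j\log R_t|\le Cm^j$ for $1\le j\le4$. For $j\le3$, the first derivatives of $\partial^j\log R_t(\vartheta)$ with respect to $\vartheta$, and its first two derivatives with respect to any $z(e_u)$, are at most $m^C$.*

*(iii) At free dates, $\sup_VR_t^{-2}$, $\sup_V|\partial^j\log R_t|$ for $j\le3$, and $\sup_\Theta|\log R_t|$ are bounded in $L^{16}$.*

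*(iv) Let $e_t=G^{-1}(U_t)$ and $\eta_t=F^{-1}(U_t)$ for iid uniform $U_t$. At free dates, $\sup_\Theta|\log R_t(\theta)-\log\{\sigma_t(\theta)/\sigma_t(\theta_0)\}|$ and $D_t-D_t^0$ tend to zero in $L^8$, where $\sigma_t(\theta)$ refers to the true process. In particular, $I\to I_0$.*

*Proof.* By (A.1), the solution started in the infinite past has a bounded $s$-th moment. It dominates each restarted path $y^{(t)}$. Two solutions that share their innovations after date $u$ differ at date $t$ by $A(e_t)\cdots A(e_{u+1})$ times their difference at $u$. Also, $\pi_k$ and its derivatives decay geometrically, uniformly on $\Theta$. Set
$$
\Delta_t=|\sigma_t^2-h_t(\vartheta)|+\sup_\Theta\big(|\tilde\sigma_t^2-h_t|+|\partial\tilde\sigma_t^2-\partial h_t|\big),\qquad M_t=\sup_\Theta(h_t+|\partial h_t|).
$$
Comparing both the sample path and $y^{(t)}$ with the infinite-past solution gives $E\Delta_t^s\le C(\rho_1^{t+n_0}+\rho_1^m)$ and $EM_t^s\le C$ for some $\rho_1<1$. In anchored designs, (A.3) gives the same bounds up to a factor $n^C$. This factor is harmless because $n_0\ge m$ and $m/\log n\to\infty$.

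All variances are bounded away from zero, so we may take $\mathcal E_t=C\Delta_t(1+e_t^2)(1+M_t+\Delta_t)^2$. Hölder's inequality yields a geometric bound of the same form for $E\mathcal E_t^{s/6}$. Subadditivity and Markov's inequality prove (i).

The entries of $\pi_k$ are polynomials of degree at most $k$ with nonnegative coefficients, and the coordinates of $\theta$ are bounded away from zero on $V$. Hence $|\partial^j\pi_k|\le Ck^j\pi_k$ entrywise and $|\partial^jh_t|\le Cm^jh_t$. Likewise, differentiating an entry of $z(y_u^{(t)})$ with respect to $\vartheta$ multiplies its size by at most $Cm$.

Next, $h_t$ and its $\theta$-derivatives are affine in each $z(e_u)$. Along any path, $\sigma_t^2\ge\beta_1^{t-u}\sigma_u^2$. Induction in (1) then shows that the derivative of $\sigma_t^2$ with respect to $z(e_u)$ is at most $C\min(t-u,q)\sigma_t^2$. The corresponding derivative of $\partial^jh_t(\vartheta)$ is therefore at most $Cm^jh_t(\vartheta)$, and the quotient rule gives (ii).

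For (iii), note that
$$
\pi_k(\theta)'z(y^{(t)}_{t-k})/h_t(\theta)\le\min\{1,C\rho_1^k|z(y^{(t)}_{t-k})|\}\le\{C\rho_1^k|z(y^{(t)}_{t-k})|\}^{s/16},
$$
whose $L^{16}$ norm is at most $C\rho_1^{ks/16}$. Up to a constant, the ratios $|\partial^jh_t|/h_t$ and $R_t^{-2}$ are bounded by sums of these terms with weights $Ck^j$ and $(1+\epsilon)^k$, where $\epsilon$ shrinks with the radius of $V$. Both series converge if $V$ is small. In addition, $|\log R_t|\le C+\log^+M_t$.

For (iv), truncate the filter at a fixed lag $k$ instead of $m$. The truncated filter and its gradient are continuous functions of $(\theta,\vartheta)$ and of finitely many innovations, so they converge in probability, uniformly on $\Theta$. The truncation error has $s$-th moment at most $C\rho_1^k$, uniformly in $n$. Letting $k\to\infty$ gives convergence in probability, and (iii) upgrades it to $L^8$. ∎

**Lemma A2 (Residual distribution).** *Write $d_t=xR_t(\theta)-\xi_0$ and $\Lambda=|x-\xi_0|+m|\theta-\vartheta|+n^{-1/2}$. In regular and fine designs, whp and uniformly over $|x-\xi_0|\le cn^{-2/5}/2$ and $|\theta-\vartheta|\le n^{-9/20}$,*
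$$
\Big|\overline{\mathbf 1\{y_t\le x\tilde\sigma_t(\theta)\}}-\overline{\mathbf 1\{e_t\le\xi_0\}}-f_0\overline{d_t}\Big|\le C\,\overline{r(|d_t|)}+C(\Lambda/n)^{1/2}\log n.
$$
*The same holds with $\mathbf 1\{e_t\le xR_t(\theta)\}$ in the first average.*

*Proof.* We may discard the first and last $m$ dates, at a cost of $O(m/n)$. By Lemma A1(ii), $|d_t|\le C\Lambda$ and $d_t$ lies in the range of (A.2). For fixed $(x,\theta)$, the variables
$$
\mathbf 1\{e_t\le\xi_0+d_t\}-\mathbf 1\{e_t\le\xi_0\}-G(\xi_0+d_t)+G(\xi_0)
$$
are bounded martingale differences with conditional variance at most $C\Lambda$. By Freedman's inequality, their average exceeds $(\Lambda/n)^{1/2}\log n$ in absolute value with probability at most $2\exp(-C^{-1}\log^2n)$. The bound thus holds whp on a grid of mesh $n^{-2}$ in $x$ and $n^{-3}$ in $\theta$.

For any other point, take the nearest grid value $\theta'$ and grid values $x^-<x<x^+$ at distance between $n^{-2}$ and $2n^{-2}$ from $x$. By Lemma A1(i) and (ii), both $xR_t(\theta)$ and $x\tilde\sigma_t(\theta)/\sigma_t$ lie between $x^-R_t(\theta')$ and $x^+R_t(\theta')$. Monotonicity and (A.2) complete the proof. ∎

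The next result shows that the kink in the ES score supplies the smoothness that an Edgeworth expansion needs, even though $G$ may be discrete.

**Lemma A3 (Kink).** *Consider a fine design and let $\lambda=n^{o(1)}$ diverge. Suppose that $H(e)=c_1(\xi-e)^++H_0(e)$ on $N$, with $1/\lambda\le|c_1|\le\lambda$ and $|H_0'|+|H_0''|\le\lambda$. For large $n$,*
$$
\inf_x\int_N|H-x|\,dF\ge\lambda^{-11},\qquad\Big|\int e^{i\nu H}dG\Big|\le1-\lambda^{-11}\min(1,\nu^2)\quad\text{if }|\nu|\le n^{1/4}.
$$

*Proof.* One of the one-sided derivatives of $H$ at $\xi$ is at least $1/(2\lambda)$ in absolute value. Hence $H$ is monotone, with $1/(4\lambda)\le|H'|\le2\lambda$, on an interval $\mathcal J\subset N$ of length $1/(4\lambda^2)$. The density is bounded below on $N$, so the first integral is at least a constant times $\lambda^{-5}$.

For the second claim, fix a phase $x$ and set $\epsilon=\lambda^{-4}\min(1,|\nu|)$. The points of $\mathcal J$ at which $\nu H-x$ is within $\epsilon$ of $2\pi\mathbb Z$ form at most $|\nu|+2$ intervals, each of length at most $8\lambda\epsilon/|\nu|$. Their total length is at most $24\lambda^{-3}$. The rest of $\mathcal J$ therefore has $F$-measure at least a constant times $\lambda^{-2}$. Its $G$-measure differs from this by at most $2(|\nu|+3)\sup_N|G-F|\prec n^{-1/4}$. Thus $\int\{1-\cos(\nu H-x)\}dG\ge C^{-1}\lambda^{-2}\epsilon^2$ for every $x$. ∎

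### A.3 First-step QML estimation

**Lemma A4 (Rate).** *The error $\delta=\hat\theta-\vartheta$ is $O_p(n^{-1/2})$ in regular designs and $O_\prec(n^{-1/2})$ in fine designs.*

*Proof.* Let $Q(\theta)$ be the sum of $g_t(\theta)-g_t(\vartheta)$ over the free dates in $[1,n]$. At an anchored date, $h_t(\vartheta)\le Cn^m$, so $g_t(\theta)-g_t(\vartheta)\ge-e_t^2-Cm\log n$. By Lemma A1(i), $Q(\hat\theta)$ is then bounded above by a term that is $O_p(1)$ in regular designs and $O_\prec(1)$ in fine ones.

We first localize. Fix $\theta_1\ne\theta_0$ and let $R^0=\sigma_t(\theta_1)/\sigma_t(\theta_0)$. Assumption A3 gives $E\{(R^0)^{-2}+\log(R^0)^2-1\}>0$. By monotone and dominated convergence and Lemma A1(iv), there are a constant $K$ and a ball $\mathcal B$ around $\theta_1$ such that
$$
\inf_{\theta\in\mathcal B\cap\Theta}\big[\min\{e_t^2/R_t^2(\theta),K\}+\log R_t^2(\theta)\big]-e_t^2
$$
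has a positive mean, bounded away from zero. These variables are $m$-dependent and bounded in $L^2$, so their average has variance $O(m/n)$. By Chebyshev's inequality and compactness, $Q\ge C^{-1}n$ whp outside any fixed ball around $\theta_0$.

We next work inside such a ball. The mean of $\partial^2g_t(\vartheta)$ is $4I+O(n^{-2})$. Both $\partial^2g_t(\vartheta)$ and $\sup_V|\partial^3g_t|$ are bounded in $L^2$ by Lemma A1(iii). The same variance bound shows that, whp, $\partial^2Q\ge nI_0$ on a sufficiently small ball. On that ball, $Q(\hat\theta)\ge C^{-1}n|\delta|^2-|\partial Q(\vartheta)||\delta|$.

Finally, $\partial Q(\vartheta)=-2\sum(e_t^2-m_2)D_t+O(m/n)$. This martingale is $O_p(\sqrt n)$, and it is $O_\prec(\sqrt n)$ in fine designs by Azuma's inequality. Solving the quadratic inequality for $|\delta|$ gives the result. ∎

### A.4 Consistency of the recursive bootstrap

Let $\mathbf 1_t=\mathbf 1\{e_t\le\xi\}$ and $\hat R_t=R_t(\hat\theta)$, and define
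$$
\psi^V(e)=\frac{G(\xi)-\mathbf 1\{e\le\xi\}}{\xi f_0},\qquad\psi(e)=\frac{\xi-\tau^{-1}(\xi-e)^+}{\mu}-1.
$$
A subscript zero refers to $G=F$. Knight's (1998) identity gives $(x-e_t/R)^+=(x-e_t/R)\mathbf 1_t+K_t(xR)/R$, where
$$
0\le K_t(w)=\int_\xi^w(\mathbf 1\{e_t\le u\}-\mathbf 1_t)\,du\le|w-\xi|\,\mathbf 1\{|e_t-\xi|\le|w-\xi|\}.
$$
Substituting it into the definition of $\hat\mu$ yields
$$
\hat\mu=\xi+(\hat\xi-\xi)\Big(1-\frac{\overline{\mathbf 1_t}}\tau\Big)+\frac1\tau\overline{(e_t/\hat R_t-\xi)\mathbf 1_t}-\frac1\tau\overline{K_t(\hat\xi\hat R_t)/\hat R_t}+O(\overline{\mathcal E_t}).\tag{A.5}
$$

**Proposition A1 (Linear representation).** *In a regular design, under the coupling in Lemma A1(iv),*
$$
\sqrt n\begin{pmatrix}\hat\theta-\vartheta\\ \log(\hat\xi/\xi)\\ \log(\hat\mu/\mu)\end{pmatrix}=\frac1{\sqrt n}\sum_{t=1}^n\begin{pmatrix}I_0^{-1}D_t^0(\eta_t^2-1)/2\\ \psi_0^V(\eta_t)-(\eta_t^2-1)/2\\ \psi_0(\eta_t)-(\eta_t^2-1)/2\end{pmatrix}+o_p(1).
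$$
*In particular, the left-hand side has the same Gaussian limit in all regular designs.*

*Proof.* The first-order condition and Lemma A1(i) give $\overline{\partial g_t(\hat\theta)}=O_p(1/n)$. If $m|\theta-\vartheta|\le1$, then $|\partial^3g_t(\theta)|\le Cm^3(1+e_t^2)$. A Taylor expansion thus yields
$$\delta=\tfrac12I^{-1}\overline{(e_t^2-m_2)D_t}+o_p(n^{-1/2}).$$
Moreover, $\hat R_t=1+D_t'\delta+O(m^2|\delta|^2)$, so that $\overline{|\hat R_t-1|}=O_p(n^{-1/2})$.

Apply Lemma A2 at $(x,\hat\theta)$ and at $(\xi,\vartheta)$, and subtract. Uniformly over $x-\xi=O(n^{-1/2})$,
$$
\hat F(x)=\overline{\mathbf 1_t}+f_0(x-\xi+\xi J'\delta)+o_p(n^{-1/2}).
$$
As $\hat F$ is monotone, this implies
$$
\hat\xi-\xi=\xi\big\{\overline{\psi^V(e_t)}-J'\delta\big\}+o_p(n^{-1/2}).\tag{A.6}
$$

In (A.5), the second term is $O_p(1/n)$. The fourth is $O_p(n^{-9/10})$ by (A.2), because $\max_t|\hat\xi\hat R_t-\xi|\le n^{-9/20}$ with probability tending to one. Since $E(e_t\mathbf 1_t)=\tau\mu+\xi\{G(\xi)-\tau\}$, expanding the third term gives
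$$\hat\mu-\mu=\mu\{\overline{\psi(e_t)}-J'\delta\}+o_p(n^{-1/2}).$$

We now use (A.4). The resulting summands differ from those in the statement by martingale differences whose $L^2$ norm tends to zero. This follows from Lemma A1(iv), from $\mathcal W_4(G,F)\to0$, and from $\mathbf 1_t=\mathbf 1\{U_t\le G(\xi)\}$. The central limit theorem for stationary ergodic martingale differences gives the last claim. ∎

Under Assumption A4, there is $a_n=n^{o(1)}$ such that $\Pr(|\eta_t|>a_n)$ vanishes faster than any power of $n$. Replacing $F$ by its conditional law on $[-a_n,a_n]$ at the sample dates changes probabilities, moments and targets by equally negligible amounts. We make this replacement whenever we invoke Assumption A4. The true model is then a fine design.

**Proposition A2 (Bootstrap designs).** *(a) Under Assumptions A1 to A3, $(\hat\theta,\hat F)$ satisfies the conditions of a regular design, with deterministic constants and rates, on events whose limiting probability is arbitrarily close to one.*

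*(b) Under Assumptions A1 to A4, $\max_{t\le n}|\hat\eta_t-\eta_t|\prec n^{-1/2}$. Moreover, whp, both the true model anchored at its last $m$ innovations and $(\hat\theta,\hat F)$ anchored at the last $m$ residuals are fine designs.*

*Proof.* Apply the preceding results to the true model. When $\hat\theta$ is interior, the first-order condition in the direction $(\hat\omega,\hat\alpha',0')'$ gives $\overline{\hat\eta_t^2}=1$. Evaluating Lemma A2 at $(\xi_0+u,\hat\theta)$ and $(\xi_0,\hat\theta)$ and subtracting yields (A.2) for $\hat F$, with $c/2$ in place of $c$. The modulus has the required form because $\overline{|\hat R_t-1|}=O_p(n^{-1/2})$ in case (a), and $\max_t|\hat R_t-1|\prec n^{-1/2}$ in case (b).

For (a), Lemma A2 also gives $\hat F(\xi_0)-\tau=O_p(n^{-1/2})$. Lemma A1 gives
$$\overline{|\hat\eta_t-\eta_t|^4}\le Cm^4|\delta|^4\,\overline{\eta_t^4}+O_p(1/n),$$
so that $\mathcal W_4(\hat F,F)\to0$ in probability.

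For (b), each $\hat\eta_t$ equals $\eta_t$ times a factor $1+O_\prec(n^{-1/2})$, uniformly in $t$. This bounds the support of $\hat F$ and the residual errors. The Dvoretzky–Kiefer–Wolfowitz inequality then gives $\sup_N|\hat F-F|+\mathcal W_1(\hat F,F)\prec n^{-1/2}$. Convergence in $\mathcal W_4$ follows from $E|U|^4\le(E|U|\,E|U|^7)^{1/2}$.

By (A.1) and Markov's inequality, the true innovations satisfy (A.3) without the factor 2, except on an event of probability $O(m^2/n^2)$. Passing to $(\hat\theta,\hat\eta_t)$ multiplies each entry of $A$ by $1+O_\prec(n^{-1/2})$. It therefore multiplies a product of at most $m$ such matrices by $1+o(1)$, which proves (A.3) for the residuals. ∎

*Proof of Theorem 1.* Propositions A1 and A2(a) give the first claim. For the remaining claims we consider the ES. The argument for the VaR replaces $(\mu,\psi)$ by $(\xi,\psi^V)$.

By Lemma A1,
$$\log(\hat c_{n+1}/c_{n+1})=\log(\hat\mu/\mu_0)+D_{n+1}'\delta+o_p(n^{-1/2}),$$
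where $D_{n+1}$ is tight and $\mathcal H_n$-measurable. We now use the blocking argument of Fernandes, Henriques and Mendes (2026). The last $m$ summands in Proposition A1 contribute $O_p(\sqrt{m/n})$, and the other summands are independent of $\mathcal H_n$. Terms that are $o_p(1)$ remain negligible given $\mathcal H_n$ by Markov's inequality. Also, $c_{n+1}$ is tight, bounded away from zero, and within $o_p(1)$ of an $\mathcal H_n$-measurable variable.

The conditional law of $\sqrt n(\hat c_{n+1}-c_{n+1})$ is hence within $o_p(1)$ of $\mathcal N(0,c_{n+1}^2v_0)$, where (A.4) gives
$$
v_0=E\psi_0^2(\eta_t)+\tfrac14\operatorname{Var}(\eta_t^2)\,(D_{n+1}'I_0^{-1}D_{n+1}-1)\ge E\psi_0^2(\eta_t)>0.
$$
Because the variance is tight and bounded below, the approximation holds in Kolmogorov distance.

In the bootstrap, $\sqrt n\log(\hat c^*_{n+1}/\hat c_{n+1})$ equals $\sqrt n\log(\hat\mu^*/\hat\mu)+D_{n+1}'\sqrt n(\hat\theta^*-\hat\theta)$ up to a negligible term, and $D_{n+1}$ is fixed under $\Pr^*$. The first claim delivers the same Gaussian approximation. The bootstrap quantiles thus differ by $o_p(1)$ from those of this symmetric law, which proves the coverage statements. ∎

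### A.5 Stochastic and Edgeworth expansions

Throughout this subsection, the design is fine and anchored. Both $D_{n+1}$ and $\dot D_{n+1}$ are then deterministic, and neither depends on the first anchor $e_{n-m+1}$. With moments taken under $G$, define
$$
v=E\psi^2+\tfrac14\operatorname{Var}(e^2)(D_{n+1}'I^{-1}D_{n+1}-1),
$$
$$
Z_t=v^{-1/2}\big\{\psi(e_t)+\tfrac12(D_{n+1}'I^{-1}D_t-1)(e_t^2-m_2)\big\}.
$$
Then $C^{-1}\le v\le Cm^2$. By (A.4), the $Z_t$ at free dates are martingale differences with unit variance.

Let $X_t$ collect all products of one of
$$1,\quad e_t^2,\quad e_t^4,\quad \mathbf 1_t,\quad (\xi-e_t)^+,\quad \{(\xi-e_t)^+\}^2$$
with a monomial of degree at most three in the first three derivatives of $\log R_t$ at $\vartheta$. This vector has fixed dimension, depends only on $e_{t-m+1},\dots,e_t$, and is surely bounded by $n^{o(1)}$. Let $\chi$ be its mean at free dates, and put $\mathbb X=\overline{X_t}-\chi$. Hoeffding's inequality along residue classes modulo $m$ gives $\mathbb X\prec n^{-1/2}$.

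We call a coefficient *admissible* if it is a polynomial, the same for all $n$ and all designs, in
$$
(\chi,\ \xi,\ 1/\mu,\ I^{-1},\ v^{-1/2},\ D_{n+1},\ \dot D_{n+1}).\tag{A.7}
$$
Admissible coefficients are deterministic and at most $n^{o(1)}$.

**Proposition A3 (Stochastic expansion).** *There are an admissible vector $a$ and an admissible symmetric matrix $B$ such that $a'(X_t-\chi)=Z_t$ and*
$$T_n=\sqrt n\,(a'\mathbb X+\mathbb X'B\mathbb X)+O_\prec(n^{-3/4}).$$

*Proof.* Say that a statistic is of *type 1* if it is affine in $\mathbb X$ up to $O_\prec(n^{-3/4})$, and of *type 2* if it is quadratic in $\mathbb X$ up to $O_\prec(n^{-5/4})$, in both cases with admissible coefficients. The errors $\mathcal E_t$ are negligible because $n_0\ge m$.

*Step 1.* By Lemmas A1(ii) and A4, the first-order condition reads
$$
0=\overline{\partial g_t}+\overline{\partial^2g_t}\,\delta+\tfrac12\overline{\partial^3g_t}\,[\delta,\delta]+O_\prec(n^{-3/2}),
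$$
with derivatives evaluated at $\vartheta$. The three averages are affine in $\mathbb X$. The first two have constant terms $0$ and $4I$, up to $O(n^{-2})$. Solving for $\delta$ and substituting once shows that $\delta$ is of type 2, with linear part $\frac12I^{-1}\overline{(e_t^2-m_2)D_t}$.

*Step 2.* If $|x-\xi|+|\theta-\vartheta|\prec n^{-1/2}$, the bound in Lemma A2 is $O_\prec(n^{-3/4})$. So is $G(\xi)-\tau$. The derivation of (A.6) therefore holds with remainder $O_\prec(n^{-3/4})$, and $\hat\xi$ is of type 1.

*Step 3.* We examine (A.5). Its second term is a product of two type-1 statistics without constant terms, and is thus of type 2 with no linear part. Its third term is of type 2 by Step 1 and a second-order expansion of $1/\hat R_t$.

For the fourth term, fix $(x,\theta)$ within $n^{-1/2+o(1)}$ of $(\xi,\vartheta)$. At free dates, $K_t(xR_t(\theta))$ is bounded by $n^{-1/2+o(1)}$. By (A.2), its conditional variance is at most $n^{-3/2+o(1)}$, and its conditional mean is
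$$
\int_\xi^{xR_t(\theta)}\{G(u)-G(\xi)\}\,du=\tfrac12f_0\{xR_t(\theta)-\xi\}^2+O_\prec(n^{-5/4}).
$$
Freedman's inequality bounds the centered average by $n^{-5/4+o(1)}$, outside an event of superpolynomially small probability. The bound is uniform in $(x,\theta)$ by a grid argument, as $K_t$ is Lipschitz. The anchored dates add $O_\prec(n^{-3/2})$, and so does the factor $1/\hat R_t$ because $K_t\ge0$. Hence
$$
\overline{K_t(\hat\xi\hat R_t)/\hat R_t}=\tfrac12f_0\big\{(\hat\xi-\xi)^2+2\xi(\hat\xi-\xi)J'\delta+\xi^2\delta'I\delta\big\}+O_\prec(n^{-5/4}).
$$
It follows that $\hat\mu$ is of type 2 with constant term $\mu$. As $E(e_t\mathbf 1_t)=\tau\mu+O_\prec(n^{-3/4})$, we may take its linear part to be that of $\mu\{\overline{\psi(e_t)}-J'\delta\}$.

*Step 4.* We have
$$\log(\hat c_{n+1}/c_{n+1})=\log(\hat\mu/\mu)+D_{n+1}'\delta+\tfrac12\delta'\dot D_{n+1}\delta+O_\prec(n^{-3/2}).$$
This statistic is of type 2, with no constant term and with linear part $v^{1/2}\overline{Z_t}$.

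Next, $\hat I$, $\hat D_{n+1}$, $\overline{\hat\eta_t^2}$, $\overline{\hat\eta_t^4}$ and $\overline{\{(\hat\xi-\hat\eta_t)^+\}^2}$ are of type 1 by first-order expansion. For the last average, we use that $(u^+)^2$ has a Lipschitz derivative. Also, $\overline{(\hat\xi-\hat\eta_t)^+}=\tau(\hat\xi-\hat\mu)$. Therefore $\hat v^{-1/2}$ is of type 1 with constant term $v^{-1/2}$. Multiplying the two expansions gives the result. ∎

Let $S=n^{-1/2}\sum_{t=1}^n(X_t-EX_t)$ and $L=a'S$. Denote by $\Gamma$ and $\kappa$ the values that $\operatorname{Var}(S)$ and $\sqrt n\,EL^3$ would take, for the same $a$, if all dates were free. Both are $O_\prec(1)$, and anchoring changes them by $O_\prec(1/n)$. Note that $a'\Gamma a=1$. Define
$$
b=\sum_{t=n-m+1}^nEZ_t,\qquad P(x)=\operatorname{tr}(B\Gamma)+\big(\kappa/6+a'\Gamma B\Gamma a\big)(x^2-1).
$$
The shift $b$ and the coefficients of $P$ are $O_\prec(1)$.

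**Proposition A4 (Edgeworth expansion).** *In an anchored fine design,*
$$
\sup_x\big|\Pr(T_n\le x)-\Phi(x)+n^{-1/2}\{b+P(x)\}\Phi'(x)\big|\prec n^{-3/4}.\tag{A.8}
$$
*If the anchors of two such designs differ by $O_\prec(n^{-1/2})$, then so do their shifts $b$ and the coefficients of their polynomials $P$.*

*Proof.* Put $Q=b+S'BS$. The approximating function in (A.8) has a bounded derivative. By Proposition A3, we may therefore replace $T_n$ with $T^\circ=L+n^{-1/2}Q$. By Esseen's smoothing inequality, it suffices to show that
$$
\int_{|u|\le n^{3/4}}\big|Ee^{iuT^\circ}-\Psi(u)\big|\frac{du}{|u|}\prec n^{-3/4},\tag{A.9}
$$
where
$$
\Psi(u)=e^{-u^2/2}\Big[1+n^{-1/2}\big\{iu(b+\operatorname{tr}B\Gamma)+(iu)^3(\kappa/6+a'\Gamma B\Gamma a)\big\}\Big].
$$

*Step 1: $|u|\le n^{1/4}$.* We use a bound of Féray, Méliot and Nikeghbali (2016, Theorem 9.8 in the arXiv version). If $n$ variables are bounded by $K$ and have a dependency graph of maximal degree $d$, the $j$-th cumulant of their sum is at most $2^{j-1}j^{j-2}n(d+1)^{j-1}K^j$ in absolute value.

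Here $d<2m$. Apply the bound to linear combinations of $X_t$ and polarize. For complex $\zeta$, the term of degree $j$ in the power series of $\log Ee^{\zeta'S}$ is then at most $n(\lambda|\zeta|/\sqrt n)^j$, for some $\lambda=n^{o(1)}$. In particular, each fixed moment of $S$ is $O_\prec(1)$.

Enlarge $\lambda$ if needed, and take $\zeta=iua+w$ with $|w|\le\{\lambda(1+|u|)\}^{-1}$. The exponential of the quadratic term has modulus at most $Ce^{-u^2/3}$. The higher terms sum to $O_\prec\{(1+|u|)^3/\sqrt n\}$, which is at most $1+u^2/12$ for large $n$. Write $\Omega(u)=(1+|u|)^Ce^{-u^2/4}$. Expanding at $w=0$ and applying Cauchy's estimates in $w$ give
$$
\begin{aligned}
Ee^{iuL}&=e^{-u^2/2}\{1+n^{-1/2}(iu)^3\kappa/6\}+O_\prec\{n^{-1}u^2\Omega(u)\},\\
EQe^{iuL}&=e^{-u^2/2}\{b+\operatorname{tr}B\Gamma+(iu)^2a'\Gamma B\Gamma a\}+O_\prec\{n^{-1/2}\Omega(u)\},
\end{aligned}
$$
and $EQ^je^{iuL}\prec\Omega(u)$ for $j=2,3$. A third-order expansion of $e^{iuQ/\sqrt n}$ now yields
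$$|Ee^{iuT^\circ}-\Psi(u)|\prec n^{-1}|u|\Omega(u)+u^4/n^2.$$
This range contributes $O_\prec(1/n)$ to (A.9).

*Step 2: $n^{1/4}<|u|\le n^{3/4}$.* Here $\Psi$ is negligible. We condition on all but a sparse set of innovations, in the spirit of Götze and Hipp (1983) and Bickel, Götze and van Zwet (1986).

Put $\nu=u/\sqrt n$. For an integer $k$ chosen below, let $\mathcal G$ be generated by all innovations other than $e_m,e_{2m},\dots,e_{km}$. Each $X_t$ involves at most one of these. Thus
$$
S=S_0+n^{-1/2}\sum_{j=1}^kW_j,\qquad S_0=E(S\mid\mathcal G),\qquad W_j=\sum_{t=jm}^{jm+m-1}\{X_t-E(X_t\mid\mathcal G)\}.
$$
Given $\mathcal G$, the $W_j$ are independent, centered and bounded by $n^{o(1)}$. Dropping the term $n^{-3/2}(\sum W_j)'B(\sum W_j)$ from $T^\circ$ changes its characteristic function by $O_\prec(|u|kn^{-3/2})$. The remaining statistic has a conditional characteristic function of modulus
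$$
\prod_{j=1}^k\Big|E\big[\exp\{i\nu(a+2n^{-1/2}BS_0)'W_j\}\mid\mathcal G\big]\Big|.
$$

As a function of $e_{jm}\in N$, the variable $a'W_j$ equals $v^{-1/2}\psi(e_{jm})$ plus a term whose first two derivatives are at most $n^{o(1)}$, by Lemma A1(ii). Lemma A3 applies to it with a deterministic $\lambda=n^{o(1)}$.

The moment bounds of Step 1 give $|S_0|\le n^{1/8}$ outside an event of probability $O(n^{-2})$. In that case, the term in $S_0$ changes each factor by at most $|\nu|n^{-3/8+o(1)}$. Because $n^{-1/4}\le|\nu|\le n^{1/4}$, each factor is at most $1-\frac12\lambda^{-11}\min(1,\nu^2)$.

Now choose $k=\lceil\lambda^{11}(\log n)^2/\min(1,\nu^2)\rceil$. Since $k\prec\sqrt n$, all the dates involved are free. The product is at most $\exp\{-\frac12(\log n)^2\}$, whereas
$$|u|kn^{-3/2}\prec n^{-1/2}/|u|+|u|n^{-3/2}\le2n^{-3/4}.$$
Hence $|Ee^{iuT^\circ}|\prec n^{-3/4}$ on this range, which proves (A.9).

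*Step 3: comparison of designs.* Couple two fine designs through common uniform variables, and mark the second with a tilde. At free dates, $E|e_t-\tilde e_t|=\mathcal W_1(G,\tilde G)\prec n^{-1/2}$. The parameters and quantiles also differ by $O_\prec(n^{-1/2})$. The indicators $\mathbf 1_t$ disagree with probability $|G(\xi)-\tilde G(\tilde\xi)|\prec n^{-3/4}$. Lemma A1(ii) then gives $E|X_t-\tilde X_t|\prec n^{-1/2}$.

Both $\Gamma$ and $\kappa$ are averages of sums of $O(m^2)$ joint cumulants of these bounded vectors. It follows that the entries of (A.7), and hence $a$, $B$, $\Gamma$ and $\kappa$, differ by $O_\prec(n^{-1/2})$. Finally, $Z_t$ contains no indicator. It is Lipschitz, with constant $n^{o(1)}$, in the innovations, the anchors, $\vartheta$ and (A.7). Therefore $b-\tilde b\prec n^{-1/2}$. ∎

### A.6 Conditional coverage

*Proof of Theorem 2.* Given $\mathcal H_n$, the sample follows the true model anchored at $\eta_{n-m+1},\dots,\eta_n$. Given the data, the bootstrap sample follows $(\hat\theta,\hat F)$ anchored at the corresponding residuals. By Proposition A2(b), whp, both designs are fine and their anchors differ by $O_\prec(n^{-1/2})$. Proposition A4 applies to both, and the two expansions differ by $O_\prec(1/n)$. ∎

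*Proof of Corollary 1.* From now on, $b$ and $P$ refer to the true model, so they are $\mathcal H_n$-measurable. Let $x_\gamma=\Phi^{-1}(\gamma)$. Suppose that a critical value satisfies
$$t=x_\gamma+n^{-1/2}w_n+O_\prec(n^{-3/4}),$$
where $w_n$ is $\mathcal H_n$-measurable and bounded by $n^{o(1)}$. Then $t$ lies whp between two $\mathcal H_n$-measurable values that are $n^{-3/4+o(1)}$ apart. Coverage amounts to $T_n\ge t$. Applying (A.8) at both values, and noting that the exceptional events add at most $n^{-1+o(1)}$ in expectation, we obtain
$$
\operatorname{Err}_n(t)=n^{-1/2}\Phi'(x_\gamma)\,E|w_n-b-P(x_\gamma)|+O(n^{-3/4+o(1)}).\tag{A.10}
$$
Inverting the bootstrap expansion at $\gamma$ shows that $t^*_\gamma$ has this form with $w_n=b+P(x_\gamma)$. The leading term vanishes. The unconditional statement follows from Jensen's inequality. ∎

*Proof of Theorem 3.* The Wald bound corresponds to $w_n=0$. We claim that $t_\gamma^\dagger$ corresponds to $w_n=P(x_\gamma)$.

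The ordinary bootstrap is whp an unanchored fine design. Its forecast function $\theta\mapsto\log\{\tilde\sigma_{n+1}(\theta)/\tilde\sigma_{n+1}(\hat\theta)\}$ is fixed under $\Pr^*$. By Lemma A1(i), this function and its gradient are within $O(n^{-10})$ of those of $\log\{R_{n+1}(\theta)/R_{n+1}(\hat\theta)\}$, computed in the true model. The latter function obeys the derivative bounds of Lemma A1(ii), and its gradient at $\hat\theta$ satisfies (A.4). Its first two derivatives at $\hat\theta$ are within $O_\prec(n^{-1/2})$ of $D_{n+1}$ and $\dot D_{n+1}$.

These are the only properties of the forecast function that Propositions A3 and A4 use. The expansion (A.8) therefore holds for the ordinary bootstrap with the same $P$, up to $O_\prec(n^{-1/2})$, and with zero shift because all dates are free. This proves the claim.

In both cases, (A.10) gives the upper bound. For the lower bound, condition on $\eta_{n-m+2},\dots,\eta_n$, which fixes $w_n$ and $P$. As a function of $\eta_{n-m+1}\in N$, the shift $b$ equals $v^{-1/2}\psi(\eta_{n-m+1})$ plus a term whose first two derivatives are at most $n^{o(1)}$, again by Lemma A1(ii). The first inequality in Lemma A3 yields $E|w_n-b-P(x_\gamma)|\ge n^{-o(1)}$, and (A.10) completes the proof. ∎
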